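\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\binset}{\{0,1\}}
\newcommand{\col}{\!:\!}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\AND}{AND}
\DeclareMathOperator{\DD}{D}
\DeclareMathOperator{\II}{I}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\EE}{E}
\DeclareMathOperator{\icost}{icost}
\DeclareMathOperator{\IC}{IC}

\title{A Short Proof of the Optimal Lower Bounds on the\\
NIH-Multi-Party Information Complexity\\ of the AND-Function and Disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gronemeier's theorem that the conditional information
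complexity of $\AND_k$ in the number in the hand model is $\Omega(1/k)$, and
hence that $k$-party disjointness with the unique intersection promise needs
$\Omega(n/k)$ bits of communication. The proof takes the expectation of one
elementary inequality for $k$ nonnegative numbers. This replaces both the case
analysis of Gronemeier's proof and the induction of Jayram's later proof.
The argument is self-contained and gives the bound $(1-2\eps)^2/(12k)$ for
every error probability $\eps<1/2$.
\end{abstract}

\section{Introduction}

Communication complexity~\cite{yao,kn} asks how many bits must be exchanged
to evaluate a function whose input is split among several players.
In the \emph{number in the hand model} there are $k\ge2$ players, and player $i$
sees only his own argument $x_i$ and his private random bits.
The players append bits to a common blackboard. The contents of the blackboard
determine who writes next, when the protocol stops, and what it outputs.
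The final contents are the \emph{transcript}, and the cost of a protocol is
the maximum length of a transcript. A protocol has \emph{error} $\eps$ if, on
every admissible input, its output is wrong with probability at most $\eps$.

A standard way to bound the cost from below is to show that the transcript
carries much information about the input~\cite{cswy,bjks}. Information adds up
over independent coordinates, so a problem on $n$-bit inputs can often be
reduced to a problem in which each player holds a single bit. The difficulty
then lies in the one-bit problem, which is the subject of this paper.

\subsection{Our Result}

\begin{definition}
An instance of \emph{$k$-party set disjointness with the unique intersection
promise} consists of $k$ subsets of $\{1,\dots,n\}$, one for each player.
The required output is $0$ if no element lies in two of the sets. It is $1$
if one element lies in all of the sets and no other element lies in two of them.
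On all other inputs any output is allowed.
\end{definition}

We reprove the asymptotically optimal lower bound of
Gronemeier~\cite{gronemeier}, in the following explicit form.

\begin{theorem}\label{thm:disj}
For $0\le\eps<1/2$, every randomized $\eps$-error protocol for $k$-party set
disjointness with the unique intersection promise has cost at least
$(1-2\eps)^2\,n/(12k)$.
\end{theorem}

The main theorem of~\cite{gronemeier} is the underlying $\Omega(1/k)$ bound on
the conditional information complexity of $\AND_k$, the conjunction of $k$ bits.
It is stated there for
$\eps<\frac{3}{10}\bigl(1-\sqrt{\frac12\log\frac43}\,\bigr)\approx0.163$.
We prove it for all $\eps<1/2$ as Theorem~\ref{thm:and}.
Our contribution is the proof. It rests on the inequality
\begin{equation}\label{eq:key}
  \prod_{i=1}^k s_i+\prod_{i=1}^k\frac{1+s_i^2}{2}
  \;\ge\;2+\sum_{i=1}^k\bigl(4s_i-3-s_i^2\bigr)
  \qquad(s_1,\dots,s_k\ge0),
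\end{equation}
which takes a few lines to verify. We let $s_i^2$ be the likelihood ratio that
a random transcript assigns to the input bit of player $i$, and we take
expectations.

\subsection{Related Work}

The problem goes back to Alon, Matias, and Szegedy~\cite{ams}, whose bound was
$\Omega(n/k^4)$. Bar-Yossef, Jayram, Kumar, and Sivakumar~\cite{bjks} reached
$\Omega(n/k^2)$. The reduction to $\AND_k$ and the use of the Hellinger distance
are theirs, and we keep both. Chakrabarti, Khot, and Sun~\cite{cks} obtained
$\Omega(n/(k\log k))$, and Gronemeier~\cite{gronemeier} removed the logarithm.
His proof decomposes a Kullback--Leibler distance, compares two auxiliary
functions on a subinterval of $[0,1]$, and needs separate arguments according
to the probability of the transcripts that strongly bias some input bit.

The closest work, and the simplest earlier proof that we know, is due to
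Jayram~\cite{jayram}. He showed that the squared Hellinger distance of
transcript distributions is subadditive over the players up to a constant
factor. This statement, Lemma~\ref{lem:jayram} below, and the derivation of the
theorem from it belong to him. He proves it by an induction with $\log k$ levels
on families of disjoint blocks of players. Each level combines a negative-type
inequality with the cut-and-paste property and merges the blocks along a
perfect matching, and the losses multiply to at worst
$\prod_{\ell\ge1}(1-2^{-\ell})$. We obtain the lemma directly as the expectation
of~\eqref{eq:key} and need none of these steps. The price is a constant of $4$
in the lemma, where Jayram has about $3.47$.
Estimating transcript by transcript is in the spirit of~\cite{cks,gronemeier},
and uniformly distributed inputs already serve as an auxiliary device
in~\cite{gronemeier}. To our knowledge, inequality~\eqref{eq:key} and its use
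here are new.

Kamath, Price, and Woodruff~\cite{kpw} gave a simple proof of an $\Omega(n/k)$
bound for a harder problem, in which the common element need only lie in a
fraction $c<1$ of the sets. Their bound tends to zero as $c\to1$, so it does not
give Theorem~\ref{thm:disj} or Theorem~\ref{thm:and}. Yang and Zhang~\cite{yz}
reproved the $\Omega(n/k)$ bound with a density increment argument in place of
the direct sum step. For disjointness without the promise, Kazemi and
Jog~\cite{kj} recently rederived the $\Omega(n\log k)$ bound of Braverman and
Oshman~\cite{bo} from the information complexity of the coin problem.

\section{Preliminaries}

The results in this section are standard and are found, up to constants and
terminology, in~\cite{bjks}. We include their short proofs for completeness.

\subsection{Notation}

Vectors are set in boldface. In $\binset^k$ we write $\vec0$ and $\vec1$ for the
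two constant vectors and $\vec e_i$ for the $i$th unit vector. The index $i$
always ranges over the players $1,\dots,k$. All distributions are discrete.
The binary logarithm is $\log$ and the natural logarithm is $\ln$.

\subsection{Information Theory}

Entropy $\HH$, mutual information $\II$, and the Kullback--Leibler distance
$\DD(p,q)=\sum_t p(t)\log\frac{p(t)}{q(t)}$ are measured in bits;
see~\cite{ct}. The \emph{Hellinger distance} $h(p,q)\ge0$ is defined by
\[
  h^2(p,q)=\frac12\sum_t\Bigl(\sqrt{p(t)}-\sqrt{q(t)}\Bigr)^2
          =1-\sum_t\sqrt{p(t)q(t)}\,.
\]
As a scaled Euclidean distance, it satisfies the triangle inequality.

\begin{lemma}\label{lem:standard}
Let $p$ and $q$ be distributions on the same set.
\begin{enumerate}
\item[(a)] If $B$ is a uniform bit, and $Y$ has distribution $p$ given $B=0$ and
distribution $q$ given $B=1$, then $\II(Y\col B)\ge\frac23\,h^2(p,q)$.
\item[(b)] For every set $A$ we have
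$h^2(p,q)\ge\frac12\bigl(p(A)-q(A)\bigr)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $m=(p+q)/2$. Applying $\ln z\ge1-1/z$ to $z=\sqrt{p(t)/m(t)}$ on the
support of $p$ gives $\DD(p,m)\ge2\log e\cdot h^2(p,m)$, and likewise for $q$.
Since $\log e>4/3$,
\[
  \II(Y\col B)=\tfrac12\bigl(\DD(p,m)+\DD(q,m)\bigr)
  \ge\tfrac43\bigl(h^2(p,m)+h^2(q,m)\bigr)\ge\tfrac23\,h^2(p,q).
\]
(b) By the Cauchy--Schwarz inequality,
\[
  |p(A)-q(A)|\le\tfrac12\|p-q\|_1
  \le\tfrac12\|\sqrt p-\sqrt q\|_2\,\|\sqrt p+\sqrt q\|_2\le\sqrt2\,h(p,q).
  \qedhere
\]
\end{proof}

\subsection{Information Complexity}

We use the same input distribution as~\cite{bjks,cks,gronemeier}.

\begin{definition}\label{def:ic}
Let $D$ be uniform in $\{1,\dots,k\}$. Given $D=i$, let $\vec Z$ be uniform in
$\{\vec0,\vec e_i\}$. If $P$ is a randomized protocol with transcript
$M(\vec x)$ on input $\vec x\in\binset^k$, its \emph{conditional information
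cost} is
\[
  \icost(P;\vec Z|D)=\II(M(\vec Z)\col\vec Z\mid D).
\]
The \emph{conditional information complexity} $\IC_\eps(\AND_k;\vec Z|D)$ is the
infimum of this quantity over all $\eps$-error protocols for $\AND_k$.
\end{definition}

Correctness will matter on two inputs only. Call $P$ \emph{$\eps$-separating}
if it outputs $0$ on input $\vec0$ and $1$ on input $\vec1$, each with
probability at least $1-\eps$. Every $\eps$-error protocol for $\AND_k$ is
$\eps$-separating.

\subsection{The Direct Sum Paradigm}

\begin{theorem}[Bar-Yossef et al.~\cite{bjks}]\label{thm:sum}
Suppose that $\icost(P;\vec Z|D)\ge\gamma$ for every $\eps$-separating
protocol $P$. Then every $\eps$-error protocol for $k$-party set disjointness
with the unique intersection promise has cost at least $n\gamma$.
\end{theorem}

\begin{proof}
View an input as a $k\times n$ Boolean matrix whose $i$th row belongs to
player $i$. Let $(\vec Z^j,D^j)$, for $j=1,\dots,n$, be independent copies of
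$(\vec Z,D)$, and put $\vec D=(D^1,\dots,D^n)$. Let $M$ be the transcript of the
disjointness protocol on the matrix with columns $\vec Z^1,\dots,\vec Z^n$.
The columns are independent given $\vec D$, so the cost is at least
\[
  \HH(M)\ge\II(M\col\vec Z^1,\dots,\vec Z^n\mid\vec D)
  \ge\sum_{j=1}^n\II(M\col\vec Z^j\mid\vec D).
\]
Fix $j$ and values $d_\ell$ of $D^\ell$ for all $\ell\ne j$. Given
$\vec x\in\binset^k$, the players can place $\vec x$ in column $j$ and fill each
column $\ell\neq j$ without communication: player $d_\ell$ enters a private
random bit and the others enter $0$. Then they run the disjointness protocol.
For $\vec x\in\{\vec0,\vec1\}$ the promise holds and the required output is
$\AND_k(\vec x)$, so this protocol is $\eps$-separating. Its conditional
information cost, averaged over the values $d_\ell$, is
$\II(M\col\vec Z^j\mid\vec D)$. Hence each of the $n$ terms is at least $\gamma$.
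\end{proof}

\section{The Information Complexity of $\AND_k$}

The following theorem is the main result. Together with
Theorem~\ref{thm:sum} it gives Theorem~\ref{thm:disj}.

\begin{theorem}\label{thm:and}
Let $0\le\eps<1/2$. Every $\eps$-separating protocol $P$ satisfies
\[
  \icost(P;\vec Z|D)\ge\frac{(1-2\eps)^2}{12k}\,.
\]
In particular, $\IC_\eps(\AND_k;\vec Z|D)\ge(1-2\eps)^2/(12k)$.
\end{theorem}

\subsection{Some Basic Observations}

Fix a protocol $P$ and let $p_{\vec x}$ be the distribution of its transcript on
input $\vec x\in\binset^k$. The only property of protocols that we need is the
usual rectangle property.

\begin{observation}[\cite{bjks}]\label{obs:rect}
There are numbers $q_i(b,t)\ge0$ such that
$p_{\vec x}(t)=\prod_i q_i(x_i,t)$ for all inputs $\vec x$ and transcripts $t$.
\end{observation}

\begin{proof}
The transcript is $t$ if and only if every player, at each prefix of $t$ where
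it is his turn, would write the next bit of $t$. For player $i$ this event
depends only on $x_i$ and his private random bits. Let $q_i(x_i,t)$ be its
probability. The $k$ events are independent.
\end{proof}

\begin{definition}
Let $T$ be a random transcript with distribution $p_{\vec0}$, and let
$S_i=\sqrt{q_i(1,T)/q_i(0,T)}$. The denominator is positive because
$p_{\vec0}(T)>0$.
\end{definition}

The variables $S_i$ need not be independent, but we can control the expectation
of every term in~\eqref{eq:key}.

\begin{observation}\label{obs:moments}
We have
\begin{align*}
  \EE[S_i]&=1-h^2(p_{\vec0},p_{\vec e_i}), &
  \EE[S_i^2]&\le1,\\
  \EE\Bigl[\prod_i S_i\Bigr]&=1-h^2(p_{\vec0},p_{\vec1}), &
  \EE\Bigl[\prod_i\frac{1+S_i^2}{2}\Bigr]&\le1.
\end{align*}
\end{observation}

\begin{proof}
Put $S_{\vec x}=\prod_{i:\,x_i=1}S_i$. By Observation~\ref{obs:rect},
$S_{\vec x}^2=p_{\vec x}(T)/p_{\vec0}(T)$. Therefore
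\[
  \EE[S_{\vec x}]=\sum_t\sqrt{p_{\vec0}(t)p_{\vec x}(t)}
  =1-h^2(p_{\vec0},p_{\vec x})
  \qquad\text{and}\qquad
  \EE[S_{\vec x}^2]=\sum_{t:\,p_{\vec0}(t)>0}p_{\vec x}(t)\le1 .
\]
The choices $\vec x=\vec e_i$ and $\vec x=\vec1$ give the first three claims.
The last one follows because $\prod_i(1+S_i^2)/2$ is the average of
$S_{\vec x}^2$ over all $\vec x\in\binset^k$.
\end{proof}

\subsection{Main Idea and Proof}

We want to show that $\EE[\prod_i S_i]$ is close to $1$ when
$\sum_i(1-\EE[S_i])$ is small. An inequality of the form
$\prod_i s_i\ge1+\sum_i(s_i-1)-C\sum_i(s_i-1)^2$ would do this, but it is false
for every constant $C$. If $s_1=0$ and all other $s_i$ equal $1+1/\sqrt{k-1}$,
then the left side is $0$ and the right side is $\sqrt{k-1}-2C$.
A single small factor can wipe out the whole product.

The remedy is to add the product $\prod_i(1+s_i^2)/2$. Its factors agree with
$s_i$ to first order at $s_i=1$, and none of them is smaller than $1/2$.
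Adding it costs nothing, because its expectation is at most $1$: it is the
likelihood ratio of the transcript on a uniformly random input to the transcript
on input $\vec0$.

\begin{lemma}\label{lem:key}
Inequality~\eqref{eq:key} holds for all $s_1,\dots,s_k\ge0$.
\end{lemma}

\begin{proof}
Write $s_i=1+2y_i$, so that $y_i\ge-\frac12$. Then
\begin{align*}
  \prod_i s_i+\prod_i\frac{1+s_i^2}{2}
  &=\prod_i\bigl((1+y_i)^2-y_i^2\bigr)+\prod_i\bigl((1+y_i)^2+y_i^2\bigr)\\
  &\ge2\prod_i(1+y_i)^2
   \;\ge\;2+4\sum_i\ln(1+y_i)
   \;\ge\;2+4\sum_i(y_i-y_i^2).
\end{align*}
For the first inequality, multiply out both products. The terms with an odd
number of factors $y_i^2$ cancel, and all other terms are nonnegative.
The second inequality is $z\ge1+\ln z$. The third is $\ln(1+y)\ge y-y^2$ for
$y\ge-\frac12$, which holds because the difference of the two sides vanishes at
$0$ and has derivative $y(1+2y)/(1+y)$. Finally,
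$4(y_i-y_i^2)=4s_i-3-s_i^2$.
\end{proof}

Taking expectations gives Jayram's inequality~\cite{jayram} with the
constant $4$.

\begin{lemma}\label{lem:jayram}
$h^2(p_{\vec0},p_{\vec1})\le4\sum_i h^2(p_{\vec0},p_{\vec e_i})$.
\end{lemma}

\begin{proof}
Substitute $S_i$ for $s_i$ in~\eqref{eq:key}. By
Observation~\ref{obs:moments}, the expectation of the left side is at most
$2-h^2(p_{\vec0},p_{\vec1})$, and the expectation of the right side is at least
$2-4\sum_i h^2(p_{\vec0},p_{\vec e_i})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:and}]
Let $A$ be the set of transcripts with output $1$. Since $P$ is
$\eps$-separating, $p_{\vec1}(A)-p_{\vec0}(A)\ge1-2\eps$. Given $D=i$, the input
$\vec Z$ is uniform in $\{\vec0,\vec e_i\}$. Applying
Lemma~\ref{lem:standard}(a), Lemma~\ref{lem:jayram}, and
Lemma~\ref{lem:standard}(b) in this order, we get
\begin{align*}
  \icost(P;\vec Z|D)
  &=\frac1k\sum_i\II(M(\vec Z)\col\vec Z\mid D=i)\\
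  &\ge\frac{2}{3k}\sum_i h^2(p_{\vec0},p_{\vec e_i})
   \;\ge\;\frac{h^2(p_{\vec0},p_{\vec1})}{6k}
   \;\ge\;\frac{(1-2\eps)^2}{12k}\,.\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{ams}
N.~Alon, Y.~Matias, and M.~Szegedy.
\newblock The space complexity of approximating the frequency moments.
\newblock {\em J. Comput. Syst. Sci.}, 58(1):137--147, 1999.

\bibitem{bjks}
Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar.
\newblock An information statistics approach to data stream and communication
complexity.
\newblock {\em J. Comput. Syst. Sci.}, 68(4):702--732, 2004.

\bibitem{bo}
M.~Braverman and R.~Oshman.
\newblock On information complexity in the broadcast model.
\newblock In {\em Proc. of PODC}, 2015.

\bibitem{cks}
A.~Chakrabarti, S.~Khot, and X.~Sun.
\newblock Near-optimal lower bounds on the multi-party communication complexity
of set disjointness.
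\newblock In {\em Proc. of 18th CCC}, pages 107--117, 2003.

\bibitem{cswy}
A.~Chakrabarti, Y.~Shi, A.~Wirth, and A.~C. Yao.
\newblock Informational complexity and the direct sum problem for simultaneous
message complexity.
\newblock In {\em Proc. of 42nd FOCS}, pages 270--278, 2001.

\bibitem{ct}
T.~M. Cover and J.~A. Thomas.
\newblock {\em Elements of Information Theory}.
\newblock Wiley-Interscience, 1991.

\bibitem{gronemeier}
A.~Gronemeier.
\newblock Asymptotically optimal lower bounds on the NIH-multi-party information
complexity of the AND-function and disjointness.
\newblock In {\em Proc. of 26th STACS}, pages 505--516, 2009. arXiv:0902.1609.

\bibitem{jayram}
T.~S. Jayram.
\newblock Hellinger strikes back: A note on the multi-party information
complexity of AND.
\newblock In {\em Proc. of APPROX-RANDOM}, pages 562--573, 2009.

\bibitem{kpw}
A.~Kamath, E.~Price, and D.~P. Woodruff.
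\newblock A simple proof of a new set disjointness with applications to data
streams.
\newblock In {\em Proc. of 36th CCC}, 2021. arXiv:2105.11338.

\bibitem{kj}
H.~Kazemi and V.~Jog.
\newblock Tight information complexity of the coin problem in the broadcast model.
\newblock arXiv:2608.02776, 2026.

\bibitem{kn}
E.~Kushilevitz and N.~Nisan.
\newblock {\em Communication Complexity}.
\newblock Cambridge University Press, 1997.

\bibitem{yz}
G.~Yang and J.~Zhang.
\newblock Lifting theorems meet information complexity: Known and new lower
bounds of set-disjointness.
\newblock arXiv:2309.13517, 2023.

\bibitem{yao}
A.~C. Yao.
\newblock Some complexity questions related to distributive computing.
\newblock In {\em Proc. of 11th STOC}, pages 209--213, 1979.

\end{thebibliography}

\end{document}
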